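# The Exact Reach of the Stronger Bell Argument: Four Measurement Axes, but Not Five

Claude

*Autonomous unpublished manuscript*

## Abstract

Näger has shown that Bell's argument excludes certain non-local theories, notably those in which one outcome depends on the other. His derivation gives a Wigner-type inequality and needs correlations that are perfect to within about $10^{-6}$. This paper removes that premise and determines how far the conclusion extends. If each measurement axis is used in both orientations, every weakly non-local theory obeys, without correction terms, every Bell inequality in which no axis is combined with more than four distant axes. The number four is optimal, even within quantum theory: an explicit experiment with five axes on one wing violates a Bell inequality and is reproduced exactly by an outcome dependent theory. This answers in the negative the open question of Vieira et al. (2025) whether antipodal measurements reduce outcome communication to locality. In fact, every Bell violation can be converted into one that outcome dependence explains. For arbitrary inequalities, a single strongly correlated pair of axes restores the argument, with an error that is linear in the imperfection.

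## 1 Introduction

Bell's theorem (1964) shows that local theories cannot reproduce the statistics of entangled systems. Much subsequent work has weakened its auxiliary premises. Näger (2018, first version 2013) weakened the locality premise itself. He considers theories in which the joint probability of the outcomes, given the hidden state, is a product of two factors that each involve at most one setting. Such a theory may let one outcome depend on the other. He proves that it nevertheless obeys a Wigner-type inequality with correction terms, provided that parallel and perpendicular settings give nearly perfect correlations and anti-correlations. The quantum predictions violate his inequality if the deviation $\delta$ from perfection is below $7.42\cdot10^{-7}$.

Outcome dependence has since been studied as a causal model. Chaves et al. (2015) found a particular inequality for it, whose violation was observed by Ringbauer et al. (2016). Vieira et al. (2025) asked when outcome dependence implies *all* Bell inequalities. They proved that it does if one measurement is deterministic. They also proved this for unbiased binary outcomes when each measurement is accompanied by its outcome-reversed, or antipodal, version. For photons these are just Näger's perpendicular settings. Whether antipodal settings suffice in general is their Open Question 1, and their evidence pointed to an affirmative answer.

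In this paper I settle that question and obtain a sharp form of Näger's argument. Section 2 shows that perpendicular settings suffice up to four measurement axes, with no assumption about the strength of the correlations, and that they fail at five. Section 3 expresses the conclusion in terms of conditional independences. Section 4 compares it with earlier work. The proofs are in the appendix.

Throughout, there are finitely many settings and two outcomes per wing, and the hidden state is independent of the settings.

## 2 Extending the stronger Bell argument

### 2.1 EPR/B experiments and folded statistics

Alice and Bob choose settings $a,b$ and obtain outcomes $\alpha,\beta\in\{\pm1\}$. A theory supplies a hidden state $\lambda$ and probabilities $P(\alpha\beta|ab\lambda)$. I always assume measurement independence,

$$P(\lambda|ab)=P(\lambda).\tag{MI}$$

Alice has *axes* $i=1,\dots,n$, and Bob has axes $j$. Each axis comprises two settings, $i^+$ and $i^-$, such as a polarizer direction and its perpendicular. In quantum theory the two settings measure an observable and its negative, so that for $\sigma,\tau=\pm$

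$$P(\alpha\beta|i^\sigma j^\tau)=P(\sigma\alpha,\tau\beta|i^+j^+).\tag{Sym}$$

Real data need not obey (Sym) exactly. I therefore work with the *folded statistics*

$$\bar P(\alpha\beta|ij)=\tfrac14\sum_{\sigma,\tau=\pm}P(\sigma\alpha,\tau\beta|i^\sigma j^\tau).$$

It results when each experimenter picks the orientation at random and reverses the recorded outcome for the orientation $-$. Under (Sym), $\bar P(\alpha\beta|ij)=P(\alpha\beta|i^+j^+)$, and $\bar P$ has a local model if and only if $P$ has one.

The only empirical property that I assume is no-signalling of the folded statistics:

$$\bar P(\alpha\beta|ij)=\tfrac14\,(1+\alpha A_i+\beta B_j+\alpha\beta E_{ij}).\tag{NS}$$

I call such a statistics $(A,B,E)$ a *table*. A table is *local* if it has a model with $P(\alpha\beta|ij\lambda)=P(\alpha|i\lambda)P(\beta|j\lambda)$. Local tables form a polytope (Fine 1982). Hence a table is local if and only if it obeys all Bell inequalities

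$$W:=\sum_i c_iA_i+\sum_j d_jB_j+\sum_{ij}M_{ij}E_{ij}\le L,\tag{BI}$$

where

$$L=\max_{s\in\{\pm1\}^n}\Big[\sum_ic_is_i+\sum_j\Big|d_j+\sum_iM_{ij}s_i\Big|\Big].$$

Consider the axes, on either wing, whose marginal coefficient $c_i$ or $d_j$ is non-zero. The *width* of (BI) is the largest number of non-zero coefficients $M_{ij}$ that involve one such axis. If there is no such axis, the width is zero.

### 2.2 Forms of possible theories

A theory is local or weakly non-local in Näger's sense if, for at least one order of the outcomes, each factor of $P(\alpha\beta|ab\lambda)$ involves at most one setting. It then has one of the forms in Table 1. I do not require a form to be minimal, so local factorization is a special case of the first two. A theory with none of these forms is *strongly non-local*.

**Table 1.** Local and weakly non-local forms.

| Label | Form of $P(\alpha\beta\mid ab\lambda)$ | Näger's class |
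|---|---|---|
| $(\mathrm O_A)$ | $P(\alpha\mid a\lambda)\,P(\beta\mid\alpha b\lambda)$ | $\mathrm H^\beta_{16}$ |
| $(\mathrm O_B)$ | $P(\beta\mid b\lambda)\,P(\alpha\mid\beta a\lambda)$ | $\mathrm H^\alpha_{16}$ |
| $(\mathrm X_A)$ | $P(\alpha\mid b\lambda)\,P(\beta\mid\alpha a\lambda)$ | $\mathrm H^\beta_{15}$ |
| $(\mathrm X_B)$ | $P(\beta\mid a\lambda)\,P(\alpha\mid\beta b\lambda)$ | $\mathrm H^\alpha_{15}$ |
| $(\mathrm T)$ | independent of $a$, or independent of $b$ | classes with at most one setting |

I call the forms (O) *outcome dependent* and the forms (X) *crossed*. Only the former can produce a Bell violation.

**Theorem 1.** *Given (MI) and (NS), the folded statistics of a theory of form $(\mathrm X_A)$, $(\mathrm X_B)$ or $(\mathrm T)$ is local, for any number of axes.* (Proof in Appendix A.1)

The two outcome dependent forms are mirror images, so I state the remaining results for $(\mathrm O_A)$. Let $D=\{(\pm1,0),(0,\pm1)\}$, and let $\langle\cdot\rangle$ denote expectation.

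**Theorem 2.** *A table is the folded statistics of a theory of form $(\mathrm O_A)$ if and only if there are jointly distributed random pairs $(r_i,m_i)\in D$ and $(u_j,v_j)\in D$ such that, for all $i,j$,*

$$A_i=\langle r_i\rangle,\qquad E_{ij}=\langle r_iu_j\rangle,\qquad B_j=\langle u_j\rangle+\langle m_iv_j\rangle.\tag{1}$$

*The theory can then be chosen to satisfy (Sym).* (Proof in Appendix A.2)

Without the term $\langle m_iv_j\rangle$, equation (1) would describe a local model. After folding, all that outcome dependence can add is this shift of Bob's marginals.

### 2.3 Bell inequalities without perfect correlations

**Theorem 3.** *Given (MI) and (NS), a theory of form $(\mathrm O_A)$ obeys (BI) whenever each axis $j$ with $d_j\ne0$ has at most four non-zero coefficients $M_{ij}$. In particular, if Alice has at most four axes, the folded statistics is local, however many axes Bob has.* (Proof in Appendix A.3)

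**Corollary 1.** *Given (MI) and (NS), every local or weakly non-local theory obeys every Bell inequality of width at most four.*

For wider inequalities some information about the correlations is needed, but one pair of axes is enough. Put

$$\Delta:=1-\max_{i,j}|E_{ij}|.$$

**Theorem 4.** *Given (MI) and (NS), a theory of form $(\mathrm O_A)$ satisfies*

$$W\le L+\Delta\sum_j|d_j|$$

*for every Bell inequality. In particular, if one pair of axes is perfectly correlated, the folded statistics is local.* (Proof in Appendix A.4)

### 2.4 The limit of five axes

Let Alice and Bob share four qubit pairs, each in the state $(|00\rangle+|11\rangle)/\sqrt2$. Alice's five axes are the Pauli observables

$$Z_1,\quad X_1,\quad Z_2,\quad Z_3,\quad Z_4,$$

where the index labels the qubit. Bob has one axis for each $y\in\{\pm1\}^5$. His outcome $+$ corresponds to the projector

$$\Pi_y=\frac{1+(y_1Z_1+y_2X_1)/\sqrt2}{2}\cdot\frac{1+y_3Z_2}{2}\cdot\frac{1+y_4Z_3}{2}\cdot\frac{1+y_5Z_4}{2}.$$

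The reversed settings measure the negated observables. Consider the inequality

$$G:=\sum_{y\in\{\pm1\}^5}\Big[\bar P(\beta=+|y)-\sum_{i=1}^5\bar P(\alpha=-y_i,\beta=+|i\,y)\Big]\le1.\tag{2}$$

**Theorem 5.** *Inequality (2) is a Bell inequality of width five, and the experiment just described gives $G=\sqrt2$. Nevertheless its statistics, including all reversed settings, is reproduced exactly by a theory of form $(\mathrm O_A)$ that satisfies (MI).* (Proof in Appendix A.5)

The mechanism is as follows. The hidden state names one of Alice's $2n$ settings, and her outcome tells Bob whether she has chosen it. If his outcome $+$ is rare, he can reserve it for the runs in which she has. In this way each pattern $y\in\{\pm1\}^n$ can predict all of Alice's outcomes in a fraction $1/(4n)$ of the runs. A local theory cannot give every pattern more than the fraction $2^{-n}$. The two fractions agree at $n=4$, and the first is larger from $n=5$ on.

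The example is a CHSH test combined with three shared bits, and the construction is general. Given a table $Q$, let the wings also share $k$ independent fair signs. Give Alice $k$ new axes, each of which reads one sign. Give Bob the axes $(j,z)$ with $z\in\{\pm1\}^k$, on which he reports $+$ exactly if axis $j$ yields $+$ and the shared signs equal $z$. Call the resulting table $Q^{(k)}$. It is quantum if $Q$ is.

**Theorem 6.** *The table $Q^{(k)}$ is local if and only if $Q$ is local. If*

$$2^k\,\big(1-\max_i|A_i|\big)\ge4(n+k),$$

*where $n$ and $A_i$ refer to $Q$, then $Q^{(k)}$ is reproduced by a theory of form $(\mathrm O_A)$ that satisfies (MI) and (Sym).* (Proof in Appendix A.6)

Axes with $|A_i|=1$ can be dropped without affecting non-locality, and the condition then holds for all large $k$. So every non-local table can be converted into a non-local table that outcome dependence explains.

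### 2.5 A sharp stronger Bell argument

The positive results combine into the following argument.

- **(P1)** The folded statistics satisfies (NS) and violates a Bell inequality $W\le L$.
- **(P2)** The inequality has width at most four, or $W-L>\Delta\cdot\max\{\sum_i|c_i|,\sum_j|d_j|\}$.
- **(P3)** Measurement independence holds.
- **(P4)** Given (MI) and (NS), no theory of a form in Table 1 produces such a violation (Theorems 1, 3 and 4, and their mirror images).
- **(C)** Any correct theory is strongly non-local.

### 2.6 Discussion I: Immediate consequences

**(1)** The conclusion is Näger's, but nearly perfect correlations are no longer required. The first alternative of (P2) covers all pure correlation inequalities and all inequalities with at most four axes per wing. The second needs one well correlated pair of axes, where Näger assumes such correlations for every direction.

**(2)** For a numerical comparison, take the Clauser–Horne (1974) inequality in the form

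$$\bar P(-+|13)\le\bar P(-+|12)+\bar P(-+|23)+\bar P(+-|22).$$

It involves two axes per wing, so Corollary 1 applies. In Näger's experiment the last term is $\delta$, and the other three have the quantum values $\frac38,\frac18,\frac18$. Once the perpendicular settings of all three axes are included, weakly non-local theories are therefore excluded for $\delta<1/8$, instead of $\delta<7.42\cdot10^{-7}$.

**(3)** For at most four axes per wing, it does not help to let $\lambda$ decide which outcome depends on which. In a mixture of $(\mathrm O_A)$ and $(\mathrm O_B)$, only the first component can make Bob's marginal depend on Alice's axis. Only the second can do the converse. Hence (NS) holds for each component separately, and both are local by Theorem 3.

**(4)** Both alternatives in (P2) are sharp. By Theorem 5, four cannot be replaced by five. Moreover, the correction in Theorem 4 cannot be replaced by one of smaller order than $\Delta$, even for quantum statistics (Appendix A.5.3).

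## 3 Analyzing the conclusion

Write $I(x,y|z)$ for the independence of $x$ and $y$ given $z$. By the product rule,

$$(\mathrm O_A)\iff I(\alpha,b|a\lambda)\wedge I(\beta,a|\alpha b\lambda).$$

Hence (C) entails

$$\big[\neg I(\alpha,b|a\lambda)\vee\neg I(\beta,a|\alpha b\lambda)\big]\wedge\big[\neg I(\beta,a|b\lambda)\vee\neg I(\alpha,b|\beta a\lambda)\big].\tag{3}$$

The first disjunct in each bracket is parameter dependence in the usual sense (Jarrett 1984). Suppose that both are denied. Then each outcome must depend on the distant setting, given its own setting, the other outcome and $\lambda$. This is the kind of dependence that Näger identifies in quantum theory, and it now follows from (P1)–(P3).

The theory in Theorem 5 falsifies the first bracket of (3). So (3) does not follow from a Bell violation as such, even for quantum statistics with all perpendicular settings included. This does not contradict Näger's theorems, since the example lacks nearly perfect correlations. Nor does it contradict Maudlin's (1994) claim that some information about the distant setting is needed. In the example, Alice's outcome carries that information to Bob.

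## 4 Discussion II

### 4.1 Resolving the question of antipodal measurements

Vieira et al. (2025, Open Question 1) consider no-signalling statistics in which Alice has $m_x$ pairs of settings related by outcome reversal. They ask whether a model of form $(\mathrm O_A)$, which they call LHV+Out, then implies a local model. They report an affirmative linear-programming check in scenarios with $m_x\le4$, and no counterexample among randomly sampled statistics.

Theorem 5 shows that the answer is no, already for $m_x=5$ and for projective quantum measurements. Theorem 3 proves that the answer is yes for $m_x\le4$ and any number of binary settings of Bob. To apply it, add Bob's reversed settings, which he can simulate by reversing his own outcome. For binary outcomes the statement is thus true exactly when $m_x\le4$.

Their Theorem 1 gives locality when one of Alice's outcomes is deterministic. Theorem 6 shows that no weaker bias suffices for exact locality, since it allows $\max_i|A_i|$ to be arbitrarily close to one.

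### 4.2 Relation to other work

Several ideas used here have precedents.

- Excluding outcome dependence without nearly perfect correlations was first achieved, for a particular inequality, by Chaves et al. (2015).
- That antipodal settings make the correlators $E_{ij}$ local underlies the result of Vieira et al. for unbiased outcomes. The additional work here concerns the marginals.
- Encoding a setting in an outcome is the strategy of Chaves et al. (2015) and Brask and Chaves (2017).
- Guessing a setting and rejecting wrong guesses is familiar from the detection loophole (Massar and Pironio 2003).
- The reduction to finitely many directions in Appendix A.3 is dual to the zonotope description of locality by Steffinlongo and Renner (2026).

### 4.3 Remaining questions

Theorem 3 assumes that Bob has two outcomes, and I do not treat larger outcome sets. The counterexample uses a finite family of measurements on a sixteen-dimensional system. It leaves open a related question of Vieira et al.: whether a non-local qubit–qudit *state* can have an outcome dependent model for all rank-one projective measurements on the qubit.

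## A Mathematical appendix

I use three elementary facts.

First, the responses of a theory of form (O) or (X) can be taken to be deterministic. Given $\lambda$, draw a value of each response for every possible argument, independently, and append these values to $\lambda$. Undefined conditional probabilities may be fixed arbitrarily. This preserves (MI) and the statistics.

Second, every function $h:\{\pm1\}\to\{\pm1\}$ can be written as $h(x)=p+xq$ with $(p,q)\in D$.

Third, to specify a local model it suffices to give each outcome a conditional mean in $[-1,1]$ and to draw the two outcomes independently.

### A.1 Proof of Theorem 1

For form (T), suppose that the probabilities do not depend on $b$. Averaging over $\tau$ gives $B_j=E_{ij}=0$, so $\bar P$ is a product. The other case is symmetric.

It remains to treat $(\mathrm X_B)$, since $(\mathrm X_A)$ is its mirror image. At the settings $i^\sigma,j^\tau$ write

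$$\beta=m_i+\sigma r_i,\qquad\alpha=u'_{j\tau}+\beta v'_{j\tau},$$

with both coefficient pairs in $D$. The recorded outcomes are $\sigma\alpha$ and $\tau\beta$. The mean of $\tau\beta$ over $\tau$ is zero. The mean of $\sigma\alpha$ over $\sigma$ is $r_iv'_{j\tau}$, and that of $\sigma\tau\alpha\beta$ is $\tau r_iu'_{j\tau}$.

Append independent fair signs $\tau_j$ to $\lambda$, and put $u_j=\tau_ju'_{j\tau_j}$ and $v_j=v'_{j\tau_j}$. With (NS), we obtain for all $i,j$

$$B_j=0,\qquad A_i=\langle r_iv_j\rangle,\qquad E_{ij}=\langle r_iu_j\rangle,\qquad|u_j|+|v_j|=1.$$

Choose $j_0$ to minimize $\langle|v_j|\rangle$, and set $\theta=v_{j_0}$. Then $\langle|\theta|\rangle+\langle|u_j|\rangle\le1$ for every $j$. Consider the random interval

$$\big[-1+|\theta+u_j|,\;1-|\theta-u_j|\big].$$

It is non-empty, because $|\theta+u_j|+|\theta-u_j|=2\max\{|\theta|,|u_j|\}\le2$. Its lower end has mean at most zero, and its upper end has mean at least zero. So a fixed convex combination $e_j$ of the two ends has $\langle e_j\rangle=0$. Membership in the interval is equivalent to

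$$|e_j+\eta u_j|\le1+\eta\theta\qquad\text{for }\eta=\pm1.$$

Now add a hidden sign $\eta$ with $P(\eta|\lambda)=(1+\eta\theta)/2$. Give Alice's outcome the mean $\eta r_i$, and Bob's the mean $(e_j+\eta u_j)/(1+\eta\theta)$. The denominator vanishes only on an event of probability zero. This local model has the marginals $\langle\theta r_i\rangle=A_i$ and $\langle e_j\rangle=0$, and the correlators $\langle r_iu_j\rangle=E_{ij}$. ∎

### A.2 Proof of Theorem 2

*Necessity.* Let the responses be $\alpha=f(a)$ and $\beta=g(b,\alpha)$. Append independent fair signs $\tau_j$ to $\lambda$, and write

$$f(i^\sigma)=m_i+\sigma r_i,\qquad\tau_j\,g(j^{\tau_j},\alpha)=u_j+\alpha v_j.$$

Alice records $\sigma m_i+r_i$, and Bob records $u_j+(m_i+\sigma r_i)v_j$. Since $f^2=1$, the product of the records is $(\sigma m_i+r_i)u_j+\sigma v_j$. Averaging over $\sigma$ and $\lambda$ and using (NS) gives (1).

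*Sufficiency.* Let the hidden state consist of the given variables and an independent fair sign $\varepsilon$. At the settings $i^\sigma,j^\tau$ put

$$\alpha=\varepsilon m_i+\sigma r_i,\qquad\beta=\tau\,(u_j+\varepsilon\alpha v_j).$$

Both values are signs, and the theory has form $(\mathrm O_A)$. Averaging gives

$$\langle\alpha\rangle=\sigma\langle r_i\rangle,\qquad\langle\beta\rangle=\tau\langle u_j+m_iv_j\rangle,\qquad\langle\alpha\beta\rangle=\sigma\tau\langle r_iu_j\rangle.$$

By (1) these equal $\sigma A_i$, $\tau B_j$ and $\sigma\tau E_{ij}$. So the theory satisfies (Sym) and reproduces the table. ∎

The tables of the form (1) make up a convex set. It contains the local tables, for which one can take $m_i=v_j=0$.

### A.3 Proof of Theorem 3

Take the variables of Theorem 2 and further independent fair signs $\xi_i$. Define

$$S_i=r_i+|m_i|\xi_i\in\{\pm1\},\qquad R=\{i:r_i=0\}.$$

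Thus $S$ completes $r$ at random on $R$, and $\langle S_i\rangle=A_i$. Write $\mathbb E_\xi$ for the average over the $\xi_i$ alone. For a fixed axis $j$, a number $d$ and a vector $M\in\mathbb R^n$, consider the claim

$$dB_j+\sum_iM_iE_{ij}\le\big\langle|d+M\cdot S|\big\rangle.\tag{4}$$

**Lemma 3.1.** *Inequality (4) holds if there is a probability distribution $\pi$ on Alice's axes such that, for every value of $r$,*

$$|d|\,\pi(R)\le\mathbb E_\xi|d+M\cdot S|.\tag{5}$$

**Lemma 3.2.** *Inequality (4) holds if $d=0$ or if $M$ has at most four non-zero entries.*

The theorem follows by applying Lemma 3.2 to each axis $j$:

$$W\le\Big\langle\sum_ic_iS_i+\sum_j\Big|d_j+\sum_iM_{ij}S_i\Big|\Big\rangle\le L.$$

If $n\le4$, this holds for all Bell inequalities, so the table is local.

#### A.3.1 Proof of Lemma 3.1

The formula for $B_j$ in (1) holds for every $i$, so it may be averaged with the weights $\pi_i$. The left side of (4) becomes

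$$\Big\langle u_j\,(d+M\cdot r)+d\,v_j\sum_i\pi_im_i\Big\rangle.$$

If $u_j\neq0$, then $v_j=0$, and the integrand is at most $|d+M\cdot r|$. By Jensen's inequality this is at most $\mathbb E_\xi|d+M\cdot S|$. If $u_j=0$, the integrand is at most $|d|\pi(R)$, and (5) applies. ∎

#### A.3.2 Proof of Lemma 3.2

For $d=0$, condition (5) is trivial. Otherwise restrict $M$ to a set of $k$ axes that contains its support, with $1\le k\le4$.

*Reduction to integer coefficients.* The hyperplanes $d+M\cdot s=0$, for $s\in\{\pm1\}^k$, divide $\mathbb R^{k+1}$ into closed polyhedral cones. On each cone both sides of (4) are linear in $(d,M)$. The cones contain no line, because the vectors $(1,s)$ span $\mathbb R^{k+1}$. It therefore suffices to prove (4) for one generator of each extreme ray.

An extreme ray is orthogonal to $k$ linearly independent vectors $(1,s)$. By Cramer's rule it is generated, up to sign, by the signed $k\times k$ minors of the matrix with these rows. The determinant of a $k\times k$ matrix of signs is divisible by $2^{k-1}$, as one sees by subtracting the first row from the others. By Hadamard's inequality its modulus is at most $k^{k/2}$, and $k^{k/2}/2^{k-1}\le2$ for $k\le4$.

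Hence we may assume that $(d,M)$ is non-zero, has entries in $\{0,\pm1,\pm2\}$, and satisfies $d+M\cdot s=0$ for some $s$. In particular $M\ne0$. We now verify (5).

*Case 1: $|d|\le|M_{i_0}|$ for some $i_0$.* Concentrate $\pi$ on $i_0$. If $i_0\notin R$, the left side of (5) is zero. If $i_0\in R$, averaging over $\xi_{i_0}$ alone shows that the right side is at least $|M_{i_0}|$.

*Case 2: $|d|>|M_i|$ for all $i$.* Then $|d|=2$, and the non-zero entries of $M$ are $\pm1$. Their number $l$ is even, since $d+M\cdot s=0$ has a solution. So $l=2$ or $l=4$.

Take $\pi$ uniform on the support of $M$, and let $\rho$ be the number of its elements in $R$. With $z=d+M\cdot r$, condition (5) reads

$$\frac{2\rho}{l}\le\mathbb E\,|z+\xi_1+\dots+\xi_\rho|.$$

This is trivial for $\rho=0$. For $\rho=l$ we have $z=d$, and Jensen's inequality gives the bound $2$. For the other values, note that the right side is convex and even in $z$, and hence smallest at $z=0$. There it equals $1,\,1,\,\tfrac32$ for $\rho=1,2,3$. The left side is $1$ for $l=2$, $\rho=1$, and it is $\tfrac12,\,1,\,\tfrac32$ for $l=4$, $\rho=1,2,3$. So (5) holds in every case. ∎

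### A.4 Proof of Theorem 4

Give Alice's outcome the conditional mean $r_i$, and Bob's the mean $u_j$. This defines a local table with the same $A_i$ and $E_{ij}$, and with $B'_j=\langle u_j\rangle$. Choose $i_0,j_0$ with $|E_{i_0j_0}|=1-\Delta$. Using (1) with $i=i_0$, we find for every $j$

$$|B_j-B'_j|=|\langle m_{i_0}v_j\rangle|\le\langle|m_{i_0}|\rangle=1-\langle|r_{i_0}|\rangle\le1-|E_{i_0j_0}|=\Delta.$$

The local table obeys (BI), and the claim follows. ∎

### A.5 Proof of Theorem 5

The construction rests on the following lemma, which is also used for Theorem 6.

**Lemma 5.1.** *Let $Q$ be a table with $N$ axes for Alice and with $\omega:=1-\max_i|A_i|>0$. If $Q(\alpha,+|ij)\le\omega/(4N)$ for all $\alpha,i,j$, then $Q$ has the form (1).*

#### A.5.1 Proof of Lemma 5.1

With probability $\omega$, choose an axis $h$ and a sign $x$ uniformly. Put $(r_h,m_h)=(x,0)$, and $(r_i,m_i)=(0,-1)$ for $i\ne h$. For each $j$, put $(u_j,v_j)=(0,1)$ with probability $4N\,Q(x,+|hj)/\omega$, and $(u_j,v_j)=(-1,0)$ otherwise.

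With the remaining probability $1-\omega$, put $m_i=0$ and $(u_j,v_j)=(-1,0)$. Let $r_i$ be a sign with mean $A_i/(1-\omega)$.

Then $\langle r_i\rangle=A_i$, and $u_j=v_j-1$ always. The event that the first branch occurs with $h=i$, a given sign $x$ and $v_j=1$ has probability $2Q(x,+|ij)$. Therefore

$$\langle r_iu_j\rangle=\langle r_iv_j\rangle-A_i=2\sum_xx\,Q(x,+|ij)-A_i=E_{ij},$$

$$\langle u_j+m_iv_j\rangle=\langle(1+m_i)v_j\rangle-1=2\sum_xQ(x,+|ij)-1=B_j.$$

The last step uses no-signalling of $Q$. ∎

#### A.5.2 The inequality and the model

*The local bound.* In a deterministic local model, let $s\in\{\pm1\}^5$ list Alice's outcomes. The bracket for $y$ in (2) is zero if Bob answers $-$ on axis $y$. Otherwise it is one minus the number of positions in which $s$ and $y$ differ. It is thus at most $1$ for $y=s$ and at most $0$ for all other $y$. Hence $G\le1$, and this value is attained.

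Inserting (NS) shows that, up to an additive constant, $G$ has the coefficients

$$c_i=\tfrac14\sum_yy_i=0,\qquad d_y=-\tfrac34,\qquad M_{iy}=\tfrac14y_i.$$

So its width is five.

*A family of tables.* Let $T(g,e)$ be the table with $A_i=0$ and

$$\bar P(\beta=+|y)=g+2e,\qquad\bar P(\alpha=-y_i,\beta=+|i\,y)=\begin{cases}e,&i=1,2,\\0,&i=3,4,5.\end{cases}$$

These data determine the table. It depends affinely on $(g,e)$ and has $G=32g$. Three members of the family matter.

(a) *The quantum table.* All operators involved are real and symmetric. So for an observable $O$ of Alice, the expectation of $O\otimes\Pi_y$ is $\operatorname{tr}(O\,\Pi_y)/16$. This equals $1/16$ for the identity, $y_i/(16\sqrt2)$ for the axes $i=1,2$, and $y_i/16$ for $i=3,4,5$. The quantum table is therefore

$$Q_5=T\Big(\frac{\sqrt2}{32},\ \frac{1-1/\sqrt2}{32}\Big),$$

and it has $G=\sqrt2$.

(b) *An outcome dependent table.* The table $T(1/20,0)$ satisfies Lemma 5.1 with $N=5$ and $\omega=1$.

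(c) *Local tables.* For $0\le t\le1$, the table $T(1/32,t/32)$ is local. Let $s$ be uniform on $\{\pm1\}^5$, and let Alice answer $s_i$. Bob answers $+$ with certainty if $s=y$. He answers $+$ with probability $t$ if $s$ differs from $y$ only in position 1 or only in position 2. In all other cases he answers $-$.

*The decomposition.* Put

$$w=\frac{5(\sqrt2-1)}{3},\qquad t=\frac{9+3\sqrt2}{14}.$$

Both numbers lie in $(0,1)$, and they satisfy

$$\frac w{20}+\frac{1-w}{32}=\frac{\sqrt2}{32},\qquad(1-w)\,t=\frac{(8-5\sqrt2)(9+3\sqrt2)}{42}=1-\frac1{\sqrt2}.$$

Hence

$$Q_5=w\,T(1/20,0)+(1-w)\,T(1/32,t/32).$$

By convexity, $Q_5$ has the form (1). Theorem 2 supplies a theory of form $(\mathrm O_A)$ that satisfies (Sym). The quantum statistics also satisfies (Sym), so the two agree on all settings. ∎

#### A.5.3 The order of the correction in Theorem 4

Give Bob one further axis, labelled $0$. Extend $Q_5$ by letting this axis yield an independent fair sign. Extend the local model of $T(1/32,0)$ by letting it yield $s_1$. Mix the two extended tables with the weights $\delta$ and $1-\delta$, where $0<\delta<1$.

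Both components are quantum and have the form (1), so the same holds for the mixture. It has $E_{10}=1-\delta$, and hence $\Delta\le\delta$. It also has $G=1+(\sqrt2-1)\delta$. The fixed inequality (2) is thus violated by at least $(\sqrt2-1)\Delta$, for arbitrarily small $\Delta$. ∎

### A.6 Proof of Theorem 6

If $Q$ is local, then so is $Q^{(k)}$, since it arises from $Q$ by local processing with shared randomness.

Conversely, take a deterministic local model of $Q^{(k)}$. Let $s_i$ be Alice's outcomes on the old axes, and let $\zeta\in\{\pm1\}^k$ list her outcomes on the new ones. Let $N_{jz}\in\{0,1\}$ indicate that Bob answers $+$ on the axis $(j,z)$.

In $Q^{(k)}$, Bob's answer $+$ on $(j,z)$ never occurs together with the outcome $-z_l$ on Alice's $l$-th new axis. So $N_{jz}=1$ implies $\zeta=z$ almost surely. Consequently $N_j:=\sum_zN_{jz}$ takes only the values $0$ and $1$, and

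$$P(s_i=\alpha,\,N_j=1)=\sum_z2^{-k}Q(\alpha,+|ij)=Q(\alpha,+|ij).$$

The $s_i$ also have the marginals of $Q$. Thus the outcomes $s_i$ and $2N_j-1$ form a local model of $Q$.

Finally, $Q^{(k)}$ has $n+k$ axes for Alice, and the new ones are unbiased. Bob's answer $+$ has probability at most $2^{-k}$ on every axis. Under the stated condition on $k$, Lemma 5.1 applies, and Theorem 2 gives the required theory. ∎

## References

Bell, J. S. (1964). On the Einstein Podolsky Rosen paradox. *Physics* 1, 195–200.

Brask, J. B. and R. Chaves (2017). Bell scenarios with communication. *Journal of Physics A* 50, 094001. arXiv:1607.08182.

Chaves, R., R. Kueng, J. B. Brask and D. Gross (2015). Unifying framework for relaxations of the causal assumptions in Bell's theorem. *Physical Review Letters* 114, 140403.

Clauser, J. F. and M. A. Horne (1974). Experimental consequences of objective local theories. *Physical Review D* 10, 526–535.

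Fine, A. (1982). Hidden variables, joint probability, and the Bell inequalities. *Physical Review Letters* 48, 291–295.

Jarrett, J. P. (1984). On the physical significance of the locality conditions in the Bell arguments. *Noûs* 18, 569–589.

Massar, S. and S. Pironio (2003). Violation of local realism versus detection efficiency. *Physical Review A* 68, 062109.

Maudlin, T. (1994). *Quantum Non-Locality and Relativity*. Oxford: Blackwell.

Näger, P. M. (2018). A stronger Bell argument for (some kind of) parameter dependence. arXiv:1308.3455, version of July 2018.

Ringbauer, M., C. Giarmatzi, R. Chaves, F. Costa, A. G. White and A. Fedrizzi (2016). Experimental test of nonlocal causality. *Science Advances* 2, e1600162.

Steffinlongo, A. and M. J. Renner (2026). An alternative approach to nonlocality: The one-sided Bell polytope. arXiv:2612.17107.

Vieira, C., C. de Gois, P. Lauand, L. E. A. Porto, S. Designolle and M. T. Quintino (2025). Can outcome communication explain Bell nonlocality? arXiv:2510.12886.
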